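# The optimal trade-off between field and density coherence of one-dimensional matter waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much field coherence a one-dimensional Schrödinger field can have at a given level of density noise. Field coherence is measured by the mean fringe visibility $F$. Density noise is measured by a parameter $\gamma$, which for fixed atom number is the rms displacement of the atoms from a regular array in units of their spacing. We prove that the largest visibility of any state with $N$ atoms on average is asymptotically $e^{-I}$ for $I\le1$ and $1/(eI)$ for $I\ge1$, where $I=(\ln N/2\pi\gamma)^2$. No assumption is made about the Hamiltonian, the form of the fluctuations or symmetry breaking. The limit is reached by Sutherland states and their mixtures with a crystal. We deduce the sharp form of the Pitaevskii-Stringari restriction on one-dimensional condensates, and the least counting noise of a coherent atom laser beam.

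## I. INTRODUCTION

Goldstein, Zobay and Meystre [1] pointed out that matter waves have several kinds of coherence, each tied to a type of measurement. Field coherence is the factorization of the normally ordered correlation functions $G^{(n)}$, and density coherence is that of the density correlation functions $D^{(n)}$. Their examples show that a state can have one property without the other, and that collisions in an atom laser can destroy the first while sparing the second. This leaves open how closely a multimode field can approach both at once.

Optimal number-phase trade-offs are known for one or two modes [2,3]. For an extended field, the closest general result is the inequality of Pitaevskii and Stringari [4],

$$
n(k)\ge \frac{f}{4S(k)}-\frac12 ,\tag{1}
$$

which relates the momentum distribution, the condensate fraction and the structure factor of a state with broken gauge symmetry. It excludes long-range order in compressible one-dimensional ground states [4,5], but it does not give the optimum for a finite sample. Hydrodynamic theory does predict the field correlations from the density correlations [6,7]. It rests on a harmonic description of the fluctuations, however, and is not a bound on general states. Work on the limits of laser coherence [8–10] takes the excitation number inside the source as the resource. In that setting no trade-off was found between coherence and sub-Poissonian statistics [9].

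The aim of this paper is to solve the multimode problem in one dimension for large $N$, over all states and with sharp constants. The main step is an uncertainty relation that holds at each length scale and can be summed over scales with no loss at leading order.

Section II defines the two measures of coherence and states the result. Section III constructs states that reach the limit, and Sec. IV proves that no state exceeds it. Section V applies the result to condensates and atom laser beams. Section VI is a conclusion and outlook.

## II. MEASURES OF FIELD AND DENSITY COHERENCE

We consider a segment of a bosonic field $\hat\Psi(x)$ whose mean atom number $N$ is an integer. We choose the unit of length so that the segment is $0\le x<N$. It may be a trapped sample, a ring, or part of a beam. Its state may be mixed, and its atom number may fluctuate. Throughout, $L=\ln N$.

### A. Fringe visibility

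With $G^{(1)}(x,x')=\langle\hat\Psi^\dagger(x)\hat\Psi(x')\rangle$, we use the quantity introduced by Penrose and Onsager [11],

$$
F=\frac1{N^2}\int_0^N\!dx\int_0^N\!dx'\,|G^{(1)}(x,x')| .\tag{2}
$$

The Cauchy-Schwarz inequality gives $F\le1$. At uniform density, $F$ is the visibility in a Young experiment with two randomly placed pinholes, and $F=1$ means first-order field coherence. For a rotation-invariant state on a ring, the natural orbitals are plane waves. The condensate fraction then obeys $f\le F$, with equality if $G^{(1)}\ge0$.

### B. Counting noise

An image of the density $\hat\rho=\hat\Psi^\dagger\hat\Psi$ yields the counting error

$$
h(x)=\int_0^x dx'\,[\hat\rho(x')-1],
$$

which we extend periodically from $[0,N)$. Let $\bar h$ and $\operatorname{Var}h$ be its spatial mean and variance in a single image. The mean-square counting error in a random interval is

$$
V=\frac1{N^2}\int_0^N\!dx\int_0^N\!dx'\,\langle[h(x)-h(x')]^2\rangle=2\langle\operatorname{Var}h\rangle .\tag{3}
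$$

At uniform mean density, the integrand is the double integral of $D^{(2)}-D^{(1)}D^{(1)}$ over the interval. Thus $V$ measures the failure of second-order density coherence.

Part of $V$ is due only to the discreteness of the atoms. Let $h_1(x)$ and $v(x)$ be the mean and variance of $h$ over $[x,x+1]$. Since $h$ has slope $-1$ and integer jumps, it is uniformly distributed modulo 1 on this window. Its mean-square distance from any constant is therefore at least $1/12$, and

$$
\operatorname{Var}h=\operatorname{Var}h_1+\bar v,\qquad v(x)\ge\tfrac1{12}.\tag{4}
$$

We can therefore define $\gamma\ge0$ by

$$
V=\tfrac16+2\gamma^2 .\tag{5}
$$

For exactly $N$ atoms at $x_1<\dots<x_N$, Watson's identity [12] reads $\operatorname{Var}h=\frac1{12}+\frac1N\sum_j(u_j-\bar u)^2$, with $u_j=x_j-j$. In that case $\gamma$ is the Lindemann ratio. It is the rms distance from the nearest equally spaced member of the family of density-coherent states of Ref. [1].

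### C. The optimal trade-off

Let $F_{\max}(N,\gamma)$ be the supremum of $F$ over all states with $V\le\frac16+2\gamma^2$, and define

$$
I=\left(\frac{\ln N}{2\pi\gamma}\right)^2,\qquad
\Phi(I)=\begin{cases}e^{-I},&I\le1,\\[2pt] 1/(eI),&I\ge1.\end{cases}\tag{6}
$$

Our main result is that, *as $N\to\infty$, uniformly for $\gamma\ge1/L$,*

$$
F_{\max}(N,\gamma)=\Phi(I)\left[1+O\!\left(\frac{\ln L}{L}\right)\right].\tag{7}
$$

*The same formula gives the largest condensate fraction of a rotation-invariant $N$-atom state on a ring, and the largest visibility of a segment of a stationary beam.*

The function $\Phi$ decreases, while $I\Phi(I)$ is nondecreasing. A small relative change in $I$ therefore changes $\Phi(I)$ by a relative amount of at most the same order. We use this fact repeatedly.

## III. EXAMPLE: SUTHERLAND STATES

The uniform Glauber and Hartree states both have $F=1$. Their spatially resolved counts are Poissonian and binomial, which gives $V=N/3$ and $V=N/6$, respectively. The density coherence of the Hartree state noted in Ref. [1] is thus a single-mode property.

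A much better compromise is provided by Sutherland's wave function on a ring [13],

$$
\psi_K\propto\prod_{j<l}\left|e^{2\pi ix_j/N}-e^{2\pi ix_l/N}\right|^{1/K},\qquad K\ge1 .\tag{8}
$$

Its long-distance correlations are well known [14]. We need estimates that are uniform in $K$, and we obtain them from published exact results.

### A. Density correlations

Let $\rho_q=\sum_je^{-2\pi iqx_j/N}$. The distribution $|\psi_K|^2$ is the circular ensemble with $\beta=2/K$. For $K\ge1$, Theorem 1(a) of Jiang and Matsumoto [15] gives

$$
\langle|\rho_q|^2\rangle\le Kq,\qquad 1\le q<N.\tag{9}
$$

We now bound $\langle\operatorname{Var}h\rangle$ for any $N$-atom state that obeys Eq. (9) with some $K>0$. The Fourier coefficients of $h$ are $\rho_q/(2\pi iq)$, so the modes $0<|q|<N$ contribute at most $K(L+1)/(2\pi^2)$.

For the other modes we write $h-\bar h=-\sum_j\mathrm{saw}[(x-x_j)/N]$, where $\mathrm{saw}(t)=t-\lfloor t\rfloor-\frac12$. Vaaler [16] showed that $\mathrm{saw}(t)$ differs from a trigonometric polynomial of degree less than $N$ by at most

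$$
\frac1{2N}\sum_{|q|<N}\left(1-\frac{|q|}N\right)e^{2\pi iqt}.
$$

Summing over the atoms and using Parseval's identity, we find that the modes $|q|\ge N$ contribute at most $(2N)^{-2}\sum_{|q|<N}\langle|\rho_q|^2\rangle\le(1+K)/4$. Hence

$$
\langle\operatorname{Var}h\rangle\le\frac{K(L+1)}{2\pi^2}+\frac{1+K}4 .\tag{10}
$$

For $K\ge1$ this is at most $K(L+11)/(2\pi^2)$.

### B. Field correlations

Put $\lambda=1/K$ and $Z(x)=\prod_{j=1}^{N-1}|e^{2\pi ix/N}-e^{2\pi ix_j/N}|$. Let $E$ denote the average in the same ensemble with $N-1$ atoms. Positivity of $\psi_K$, rotation invariance and Jensen's inequality give

$$
F=\frac{E\big[(N^{-1}\int Z^\lambda dx)^2\big]}{E[Z^{2\lambda}]}\ge\frac{(E[Z^\lambda])^2}{E[Z^{2\lambda}]} .
$$

The moments follow from the Selberg-Morris integral [17]:

$$
E[Z^u]=\prod_{j=0}^{N-2}\frac{\Gamma(a_j)\Gamma(a_j+u)}{\Gamma(a_j+u/2)^2},\qquad a_j=1+j\lambda .
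$$

The trigamma function $\psi_1=(\ln\Gamma)''$ is decreasing. The logarithm of the $j$th factor therefore lies between $(u/2)^2\psi_1(a_j+u)$ and $(u/2)^2\psi_1(a_j)$. Using $\psi_1(a)\le1/a+1/a^2$ and comparing the sum with an integral, we obtain

$$
\ln F\ge-\lambda^2\psi_1(1)-\frac{\lambda^2}2\sum_{j=1}^{N-2}\psi_1(a_j)\ge-\frac{L+5}{2K}.\tag{11}
$$

### C. Mixtures with a crystal

Given $\gamma>0$, set $J=\min(I,1)$ and $K=L^2/[2J(L+11)]$, which exceeds 1 for $L\ge6$. Equations (10) and (11) become

$$
\langle\operatorname{Var}h\rangle\le\frac{L^2}{4\pi^2J},\qquad F\ge e^{-J}[1-O(1/L)].
$$

For $I\le1$ this is the required state.

For $I>1$ we prepare it with probability $1/I$. Otherwise we prepare a randomly rotated regular array of narrow, non-negative wave packets. The array has $\langle\operatorname{Var}h\rangle\to1/12$ as the packets shrink, so narrow enough packets give $\langle\operatorname{Var}h\rangle\le\gamma^2+1/12$ for the mixture. Both components have $G^{(1)}\ge0$, so their weighted contributions to $F$ add.

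In either case we have a rotation-invariant state with

$$
f=F\ge\Phi(I)\,[1-O(1/L)].\tag{12}
$$

This proves the lower bound in Eq. (7).

## IV. A MULTIMODE UNCERTAINTY RELATION

We now consider an arbitrary state, with $V$ and $\gamma$ denoting upper bounds on its noise that are related by Eq. (5). As in Ref. [4], we exploit the fact that the density generates local phase shifts. Here these shifts act on a local, fluctuating order parameter. The use of a convex function of a harmonic extension is borrowed from Littlewood-Paley theory [18].

### A. Reduction to cell counts

We join the ends of the segment and divide it into $M$ cells of nominal length $\nu=N/M\ge2$. The cuts are at

$$
x_c=a+c\nu+\xi_c\pmod N,\qquad c=0,\dots,M-1 .
$$

The offset $a$ is uniform on $[0,N)$, the $\xi_c$ are uniform on $[0,1]$, and all are independent. Cell $c$ has length $\ell_c=\nu+\xi_{c+1}-\xi_c$, with indices taken modulo $M$, and contains $n_c$ atoms. Let $c_*$ be the cell containing the joint, let $\hat N=\sum_cn_c$, and put $H_c=h(x_c)+\xi_c$. Then

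$$
n_c-\nu=H_{c+1}-H_c+\delta_{cc_*}(\hat N-N).\tag{13}
$$

Fix the cuts for the moment, and let $\mathcal P(\mathbf n)$ be the distribution of the counts. Let $p(x,\mathbf X)$ be $k$ times the symmetric probability density for finding exactly $k$ atoms, at $x$ and at the $k-1$ points $\mathbf X$. Positivity of the density operator gives

$$
|G^{(1)}(x,x')|\le\int d\mathbf X\,\sqrt{p(x,\mathbf X)\,p(x',\mathbf X)},\tag{14}
$$

where the integral includes the sum over $k$.

Let $r_c(\mathbf X)$ be the integral of $p$ over $x$ in cell $c$. The integral of $r_c$ over all $\mathbf X$ with counts $\mathbf n$ is $(n_c+1)\mathcal P(\mathbf n+\mathbf e_c)$, where $\mathbf e_c$ is a unit vector. We apply the Cauchy-Schwarz inequality in each cell and then Minkowski's inequality at fixed $\mathbf n$:

$$
N^2F\le\int d\mathbf X\Big(\sum_c\sqrt{\ell_cr_c}\Big)^2\le\sum_{\mathbf n}\Big(\sum_c\sqrt{\ell_c(n_c+1)\mathcal P(\mathbf n+\mathbf e_c)}\Big)^2 .\tag{15}
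$$

We now introduce $M$ auxiliary rotors in the normalized state

$$
\chi(\boldsymbol\theta)=\sum_{\mathbf n}\sqrt{\mathcal P(\mathbf n)}\,e^{-i\mathbf n\cdot\boldsymbol\theta},\qquad n_c=i\,\partial/\partial\theta_c .
$$

This state has exactly the same count statistics as the field. Equation (15) reads $\sqrt F\le\|N^{-1}\sum_ce^{i\theta_c}\sqrt{\ell_cn_c}\,\chi\|$.

Next we replace $\sqrt{\ell_cn_c}$ by $\nu$. For $c\ne c_*$, Eq. (13) bounds the difference by $2+|h(x_{c+1})-h(x_c)|$. Each cut is uniformly distributed, so the last term has rms value at most $\sqrt{2V}$. For $c_*$ the difference is at most $\nu+[(\nu+1)\hat N]^{1/2}$. Averaging over the cuts, we obtain

$$
\sqrt F\le\sqrt{F_0}+\frac{2+\sqrt{2V}}\nu+\frac3{\sqrt M},\qquad
F_0=\Big\langle\Big|\frac1M\sum_ce^{i\theta_c}\Big|^2\Big\rangle .\tag{16}
$$

For rotor quantities, the brackets denote the expectation in $\chi$ followed by the average over the cuts.

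### B. Local order parameter

Divide the unit circle into $M$ equal arcs, and set $\sigma(\varphi)=e^{i\theta_c}$ on the $c$th arc. For $z=e^{-y+i\alpha}$ with $y>0$, define

$$
P_z=\frac{1-|z|^2}{|e^{i\varphi}-z|^2},\qquad b_z=\frac{e^{i\varphi}-z}{1-z^*e^{i\varphi}},\qquad
m_j(z)=\int\frac{d\varphi}{2\pi}\,\sigma\,b_z^{-j}P_z .
$$

The Poisson kernel $P_z$ has mean 1 and $|b_z|=1$, so $|m_j|\le1$. The harmonic function $m_0$ is the order parameter averaged over an angle of order $y$. Direct differentiation gives

$$
\partial_\varphi b_z=ib_zP_z,\qquad(1-|z|^2)\,\partial_zP_z=b_z^{-1}P_z .\tag{17}
$$

Hence $m_1=(1-|z|^2)\partial_zm_0$ and $m_{-1}=(1-|z|^2)\partial_{z^*}m_0$. The quantities $s=|m_0|^2$ and $t=|m_1|^2+|m_{-1}|^2$ therefore satisfy

$$
\sinh^2\!y\,(\partial_y^2+\partial_\alpha^2)\,s=t,\qquad\langle s(0)\rangle=F_0 .\tag{18}
$$

The appropriate function of $s$ is

$$
w_0(s)=\begin{cases}es,&0\le s\le1/e,\\[2pt]1/\ln(1/s),&1/e\le s<1.\end{cases}\tag{19}
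$$

It is increasing, convex and continuously differentiable, and $w_0(\Phi(I))=1/I$. To avoid the singularity at $s=1$, we take $0<\delta\le1$ and put $w(s)=w_0(e^{-\delta}s)$ and $g(s)=w(s)/s$. On the linear branch $sw'=w\le1$, and on the other branch $sw'=w^2$. Together with $w(1)=1/\delta$, this shows that on $[0,1]$

$$
w^2\le sw',\qquad w\le g\le1/\delta,\qquad0\le g'\le1/\delta^2 .\tag{20}
$$

Let $\langle\cdot\rangle_y$ include a further average over $\alpha$ at fixed $y$, and define

$$
W(y)=\langle w(s)\rangle_y,\qquad Y(y)=\sinh^2\!y\;W''(y).
$$

Since $w'$ is Lipschitz, $W'$ is locally Lipschitz and $W''$ exists almost everywhere. Equation (18) and the convexity of $w$ give

$$
Y\ge\langle w'(s)\,t\rangle_y\ge0 .\tag{21}
$$

Thus $W$ is convex and bounded by $1/\delta$. It therefore decreases to $W_\infty=\langle w(s(0))\rangle$, and Jensen's inequality gives

$$
w_0(e^{-\delta}F_0)\le W_\infty .\tag{22}
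$$

### C. Uncertainty relation at a single scale

We restrict attention to $y\ge y_0>0$. Let $b_c$ be the mean of $b_z$ over arc $c$. By Eq. (17), both $|b_c-b_z|$ on that arc and $|b_c-b_{c-1}|$ are at most

$$
\epsilon=(2\pi/M)\coth(y_0/2).
$$

We choose the density and phase observables

$$
R=\sum_cb_c(n_c-\nu)-b_{c_*}(\hat N-N)=\sum_cb_c(H_{c+1}-H_c),\tag{23}
$$

$$
B=g(s)A,\qquad A=\frac{m_0^*m_1-m_0m_{-1}^*}{2i}.
$$

A common shift of all phases leaves $B$ unchanged, so $B$ commutes with $\hat N$. Therefore $[R,B]=i\mathcal DB$, where $\mathcal D=\sum_cb_c\,\partial/\partial\theta_c$. Each of $R$ and $B$ commutes with its own adjoint, and the Cauchy-Schwarz inequality gives

$$
|\langle\mathcal DB\rangle_y|\le2\sqrt{Q(y)\,\langle|B|^2\rangle_y},\qquad Q(y)=\langle|R|^2\rangle_y .\tag{24}
$$

The advantage of this choice is that the commutator can be expressed through $s$, $t$ and $A$ alone. With errors of modulus at most $\epsilon$,

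$$
\mathcal Dm_j=im_{j-1},\qquad\mathcal Dm_j^*=-im_{j+1}^* .
$$

Consequently, with errors of modulus at most $2\epsilon$,

$$
\mathcal DA=s-t/2,\qquad\mathcal Ds=-2A^* .
$$

We also have $|A|^2\le st/2\le1$. Put $\eta=4\epsilon/\delta^2$. Equation (20) and the identity $sg'=w'-g$ then yield

$$
\operatorname{Re}\mathcal DB\ge g\,(s-t/2)-2g'|A|^2-\eta\ge w-w't-\eta,
$$

$$
|B|^2\le\frac{w^2t}{2s}\le\frac{w't}2 .
$$

Inserting these bounds and Eq. (21) into Eq. (24), we arrive at

$$
W-Y-\eta\le\sqrt{2YQ}.\tag{25}
$$

Low density noise at a given scale thus forces a loss of order at that scale.

### D. Total density noise

The natural measure on the scales is $d\tau=y\,dy/\sinh^2y$. Its total weight is

$$
T=\int_{y_0}^\infty d\tau=y_0\coth y_0-\ln(2\sinh y_0).\tag{26}
$$

Since $R$ depends only on the counts, we may evaluate $Q$ in the original state. Fix the image and the offset $a$. Then $H_c=h_1(a+c\nu)+\frac12+H_c'$, where the $H_c'$ are independent and have zero mean over the $\xi_c$. The corresponding two parts of $R$ contribute additively to $Q$.

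By Eq. (4), the variance of $H_c'$ is at most $(\sqrt v+1/\sqrt{12})^2\le4v$, with $v=v(a+c\nu)$. Its average over $a$ and the images is at most $2V$. Moreover $\sum_c|b_c-b_{c-1}|\le2\pi$, by Eq. (17). After a summation by parts in Eq. (23), the $H_c'$ contribute at most $2V\sum_c|b_c-b_{c-1}|^2\le4\pi\epsilon V$ to $Q$.

The other part of $R$ is $\int b_z\,du$, where $u(\varphi)$ interpolates linearly between the values $h_1(a+c\nu)$ at the ends of the arcs. Integration by parts and Eq. (17) turn it into $-2\pi i(1-|z|^2)\partial_{z^*}u(z)$, where $u(z)$ is the harmonic extension. In terms of the Fourier coefficients $u_q$, its mean square over $\alpha$ is

$$
16\pi^2\sinh^2\!y\sum_{q>0}q^2|u_q|^2e^{-2qy}.
$$

The integral of this expression against $d\tau$, over all $y>0$, is $2\pi^2\operatorname{Var}u$. By convexity, $\operatorname{Var}u\le M^{-1}\sum_c[h_1(a+c\nu)-\bar h]^2$. The average of the right-hand side over $a$ is $\operatorname{Var}h_1$, and Eqs. (3)–(5) give $\langle\operatorname{Var}h_1\rangle\le\gamma^2$. Hence

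$$
\int_{y_0}^\infty Q\,d\tau\le2\pi^2\gamma^2+4\pi\epsilon VT .\tag{27}
$$

### E. Summation over scales

We may assume $W_\infty>0$. Let $U=W-yW'$ be the intercept at the origin of the tangent to $W$. Since $W$ is convex and decreasing,

$$
W_\infty\le W\le U\le1/\delta,\qquad dU=-Y\,d\tau .
$$

Also $(U-W)\,d\tau\le-dW$, because $y\le\sinh y$. With all integrals taken over $y\ge y_0$, it follows that

$$
\int\frac{Y\,d\tau}{U^2}\le\frac1{W_\infty},\qquad
\int\frac{Y\,d\tau}U\le\ln\frac1{\delta W_\infty},\qquad
\int\frac{U-W}U\,d\tau\le\ln\frac1{\delta W_\infty}.
$$

We divide Eq. (25) by $U$, integrate, and apply the Cauchy-Schwarz inequality and Eq. (27) to the right-hand side. The result is

$$
T-2\ln\frac1{\delta W_\infty}-\frac{\eta T}{W_\infty}\le\left(\frac{4\pi^2\gamma^2+8\pi\epsilon VT}{W_\infty}\right)^{1/2}.\tag{28}
$$

Equations (16), (22) and (28) hold at finite $N$. It remains to choose the parameters. For $\gamma>L^2$ we have $\Phi(I)\ge1-L^{-2}$, and the bound $F\le1$ suffices. For $1/L\le\gamma\le L^2$ and large $N$, we take

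$$
M=\lfloor N/L^6\rfloor,\qquad y_0=L^{10}/M,\qquad\delta=1/L .
$$

Then $T=L-O(\ln L)$, $\epsilon=O(L^{-10})$, $\eta=O(L^{-8})$ and $\epsilon VT=O(\gamma^2L^{-7})$.

If $W_\infty>L^{-5}$, the left-hand side of Eq. (28) is $L-O(\ln L)$, and so

$$
W_\infty\le\frac1I\left[1+O\!\left(\frac{\ln L}L\right)\right].\tag{29}
$$

If $W_\infty\le L^{-5}$, Eq. (29) holds as well, because $1/I\ge4\pi^2L^{-4}$. Equation (22) and $w_0(\Phi(I))=1/I$ now give $F_0\le\Phi(I)[1+O(\ln L/L)]$.

Finally, the two error terms in Eq. (16) are $O(L^{-4})$, whereas $\sqrt{\Phi(I)}\ge L^{-2}$. They do not affect the estimate, and Eq. (7) is proved. The statement about condensate fractions follows from $f\le F$ and Eq. (12).

## V. APPLICATIONS: CONDENSATES AND ATOM LASERS

### A. Condensate fraction and structure factor

Consider rotation-invariant states of $N$ atoms on a ring, with structure factor $S(k)=\langle|\rho_q|^2\rangle/N$ at $k=2\pi q/N$. Suppose that

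$$
S(k)\le K|k|/2\pi,\qquad0<|k|<2\pi ,\tag{30}
$$

where $K$ may depend on $N$ but stays bounded away from zero. This condition is the same as Eq. (9). The supremum of the condensate fraction over all such states is

$$
f_{\max}=\Phi\!\left(\frac{\ln N}{2K}\right)\left[1+O\!\left(\frac{\ln L}L\right)\right].\tag{31}
$$

Indeed, Eq. (10) gives $I\ge(L/2K)[1-O(1/L)]$, so the upper bound follows from Eq. (7). For $K\ge L/2$, Eq. (11) shows that $\psi_K$ reaches it. For $K<L/2$ we mix $\psi_{L/2}$, with a weight just below $2K/L$, and the array of Sec. III C. The structure factor of the array tends to zero for $0<|k|<2\pi$ as the packets shrink, so the mixture obeys Eq. (30) and reaches the bound.

For comparison, a formal summation of Eq. (1) over the long-wavelength modes suggests $f\lesssim1/(1+I)$, with $I=L/2K$. The true limit $\Phi(I)$ is smaller for every $I>0$, by a factor that tends to $e$, and it requires no broken symmetry.

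Equation (31) also settles the status of the hydrodynamic law $f\simeq N^{-1/2K}$ [6]. As long as that law predicts $f\ge1/e$, it is asymptotically an upper bound for all states, Gaussian or not. Below $1/e$ it is not a bound. At fixed $K$, the best possible conclusion from Eq. (30) is $f\le[1+o(1)]\,2K/(e\ln N)$.

### B. Stationary beams

For an atom laser, $x$ is the emission time multiplied by the mean flux. The upper bound of Sec. IV applies to any segment of the beam, whatever the pumping, collisions or feedback in the source.

To see that a stationary beam can reach the limit, take the ring state of Sec. III C with $N'=N\lceil L^3\rceil$ atoms and $\gamma'^2=\gamma^2(1-1/L)$. Cut the ring open, place independent copies end to end, and shift the whole train by a uniformly random amount.

A segment of length $N$ lies within one copy with probability at least $1-L^{-3}$, and it is then an arc of the ring. Its visibility is at least that of the ring, by $G^{(1)}\ge0$ and the triangle inequality for $\int\hat\Psi\,dx$ taken over equal arcs. Its mean spatial variance of $h$ is at most that of the ring, by the decomposition of variance over these arcs.

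Otherwise the segment contains a junction. Measuring $h$ from the junction and using rotation invariance gives $\langle\operatorname{Var}h\rangle\le4\gamma'^2+\frac13$. Altogether, for large $N$ and $\gamma\ge1/L$,

$$
\langle\operatorname{Var}h\rangle-\tfrac1{12}\le\gamma'^2+L^{-3}\left(4\gamma'^2+\tfrac13\right)\le\gamma^2 .
$$

Since $\ln N'=L+O(\ln L)$, Eq. (12) shows that this beam reaches the limit (7).

It follows that the least counting noise compatible with a fixed visibility $0<F<1$ over $N$ consecutive atoms is

$$
V_{\min}=[1+o(1)]\,\frac{(\ln N)^2}{2\pi^2}\times\begin{cases}1/\ln(1/F),&F\ge1/e,\\[2pt] eF,&F\le1/e.\end{cases}\tag{32}
$$

This is to be compared with $V=N/3$ for a Poissonian beam. There is no conflict with the absence of a trade-off found in Ref. [9]. The Mandel parameter used there measures the part of the counting variance that grows linearly with $N$, and it is insensitive to the noise in Eq. (32).

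The effect of collisions found in Ref. [1] is a loss of field coherence at unchanged density noise. Such a loss has no limit. Random phases imprinted on short cells leave every $D^{(n)}$ of the beam unchanged, and they can lower $F$ continuously toward zero. Equation (7) therefore describes the whole asymptotic range of visibilities available at a given density noise.

## VI. CONCLUSION AND OUTLOOK

We have found the optimal trade-off between field and density coherence for one-dimensional matter waves. A nonvanishing visibility across $N$ atoms requires a counting variance of at least order $(\ln N)^2$, and this amount is also sufficient. The visibility can tend to unity precisely when $V/(\ln N)^2$ is allowed to diverge. Sutherland states are asymptotically optimal for $F\ge1/e$. Below that value, the optimum is reached by preparing such a state only part of the time.

The result is asymptotic, and the error in Eq. (7) decreases slowly. We have not determined the exact optimum for small samples, nor its analog in higher dimensions. The beam of Sec. V B also establishes only that the limit is allowed by quantum mechanics. Finding a simple pumped source that approaches it would be useful for applications that need both interferometric contrast and a precisely controlled atomic dose.
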